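\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern, microtype}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Nil}{\mathrm{Nil}_3}
\newcommand*{\Cc}{\mathcal{C}}
\newcommand*{\Ee}{\mathcal{E}}
\newcommand*{\Ss}{\mathcal{S}}
\newcommand*{\II}{\mathrm{II}}
\newcommand*{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand*{\epsilon}{\varepsilon}
\renewcommand*{\phi}{\varphi}
\renewcommand*{\leq}{\leqslant}
\renewcommand*{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introsaddle}{Theorem~\ref{thm:saddle}}
\newtheorem*{intrographs}{Theorem~\ref{thm:graphs}}

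\title{A short construction of Saddle towers in Heisenberg space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short proof of Cartier's theorem that Heisenberg space contains most symmetric Saddle towers with $2n$ ends, for every $n \geq 2$ and every period. Affine planes are minimal in this space, so a projective change of coordinates reduces the construction to a Dirichlet problem on a square with piecewise affine data. The barrier is a quadratic polynomial. It also gives a rate for the convergence of the ends, and a new proof that there are arbitrarily many minimal graphs with disjoint supports.
\end{abstract}

\noindent \textit{Mathematics Subject Classification:} \emph{53A10, 53C42}.

\section{Introduction}

Scherk's singly periodic minimal surface~\cite{Sc} resolves the intersection of two planes of $\R^3$, and Karcher's Saddle towers~\cite{Kar} do the same for $n$ planes. Analogues in $\mathbb{H}^2 \times \R$ are due to Morabito and Rodr{\'i}guez~\cite{MoRo}, to Pyo~\cite{Py} and to Mazet, Rodr{\'i}guez and Rosenberg~\cite{MaRoRo}. In Heisenberg space $\Nil$, Menezes~\cite{Men} treated two vertical planes, and Cartier~\cite{Ca} any number of vertical planes meeting at equal angles. Our purpose is to give a simpler proof of Cartier's theorem:

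\begin{introsaddle}
Let $n \geq 2$ and $a> 0$. There is a properly embedded minimal surface in $\Nil$, invariant under the vertical translation by $2a$, whose quotient has genus zero and $2n$ ends. The ends are asymptotic to vertical half-planes, consecutive ones making an angle $\pi/ n$.
\end{introsaddle}

Cartier spans four horizontal rays by a limit of Plateau solutions, and reflects this \emph{fundamental piece} in its boundary. To keep the limit from splitting into two horizontal sectors, he uses as barriers entire minimal graphs with prescribed linear growth. Their construction fills most of~\cite{Ca}. It involves a compactified mean curvature operator, Fredholm theory, the implicit function theorem, a flux formula and a half-space theorem. We keep his four rays and his reflections, and replace the rest by two observations.

The first is that the barrier only has to be a subsolution where it is large. A quarter of the product of the distances to the sides of the sector has this property, by a computation of a few lines (Section~\ref{sec:barrier}).

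The second is that the four rays are edges of a projective tetrahedron, and that affine planes are minimal in $\Nil$. In projective coordinates the fundamental piece can therefore be found as a graph over a square, solving an elliptic equation with no lower order term (Section~\ref{sec:saddle}). Two textbook theorems on such equations give existence and compactness up to the boundary. No Plateau problem is solved, and since the piece is a graph, embeddedness and genus are easy to read off. The barrier shows that the ends approach their planes at the rate $1/ \rho$, where $\rho$ is the distance to the axis. In Appendix~\ref{sec:ends} we check that the convergence is smooth, a point not discussed in~\cite{Ca}.

Several ingredients have a history. The minimality of affine planes is well known, see for instance~\cite{AlDaRo, NeSaTo}. Graphs under central projection go back to Rad{\'o}~\cite{Ra}; Rad{\'o}-type theorems in $\Nil$, for parallel projections, are in~\cite{AlDaRo, MeMiPe}. Pauls~\cite{Pa} used the bounded slope condition for vertical graphs in $\Nil$. To our knowledge, the quadratic barrier and the projective treatment of an unbounded contour in $\Nil$ are new.

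The barrier also recovers the second result of~\cite{Ca}, with graphs of at least quadratic growth. Such graphs were found in~\cite{NeSaTo} over sectors of angle in $[\pi/ 2, \pi)$.

\begin{intrographs}
For every $n \geq 2$, a sector of angle $\pi/ n$ supports a positive minimal vertical graph in $\Nil$ with zero boundary values. Hence there are arbitrarily many such graphs over disjoint domains.
\end{intrographs}

\section{Preliminaries}

\subsection{The model and its minimal graphs}

We view $\Nil$ as $\R^3$ with the left-invariant metric
\[
dx_1^2+ dx_2^2+ \Big( dx_3+ \frac{x_2\,dx_1- x_1\,dx_2}{2} \Big)^2
\]
and the left-invariant orthonormal frame $E_1= \partial_1- \frac{x_2}{2} \partial_3$, $E_2= \partial_2+ \frac{x_1}{2} \partial_3$, $E_3= \partial_3$. We write $(\rho, \theta, x_3)$ for cylindrical coordinates, and call $\{\rho= 0\}$ the \emph{axis}. Vertical translations and rotations about the axis are isometries. So is the Euclidean half-turn about any horizontal line meeting the axis, and such a line is a geodesic.

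A vertical graph $x_3= f(x)$, $x= (x_1, x_2)$, is minimal if and only if
\begin{equation} \label{eq:mse}
Qf:= \Delta f+ D^2f(V, V)= 0, \qquad V= \frac{x}{2}+ J\nabla f,
\end{equation}
where $J(y_1, y_2)= (-y_2, y_1)$ and the derivatives are Euclidean; see~\cite[Section~2]{NeSaTo}. Affine functions solve~\eqref{eq:mse}, and vertical planes are limits of their graphs. Thus \emph{every affine plane is minimal}.

\subsection{Elliptic equations in two variables}

Besides the maximum principle and interior Schauder estimates, the construction uses the following classical results.

\begin{theorem}[{\cite[Theorem~12.7]{GiTr}}] \label{thm:bsc}
Let $\Omega \subset \R^2$ be a bounded convex domain, and let $A= (A_{ij})$ be a smooth map from $\ov{\Omega} \times \R \times \R^2$ to the positive definite symmetric matrices, constant outside a compact set. Let $\phi: \partial\Omega \to \R$. Suppose that for each $m \in \partial\Omega$ there are affine functions $\ell^{\pm}$, with $|\nabla \ell^{\pm}| \leq K$, such that $\ell^- \leq \phi \leq \ell^+$ on $\partial\Omega$ with equalities at $m$. Then the problem
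\[
\sum A_{ij}(\cdot, u, \nabla u)\, u_{ij}= 0 \ \text{ in } \Omega, \qquad u= \phi \ \text{ on } \partial\Omega
\]
has a solution $u \in \Cc^2(\Omega) \cap \Cc^0(\ov{\Omega})$ with $|\nabla u| \leq K$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~12.4]{GiTr}}] \label{thm:holder}
Let $v$ be a bounded $\Cc^2$ solution of $\sum b_{ij} v_{ij}= 0$ in a disk of radius $r$ in $\R^2$, where $(b_{ij})$ is positive definite and the ratio of its eigenvalues is at most $\Lambda$. Then the $\Cc^{1, \alpha}$ norm of $v$ on the concentric disk of radius $r/ 2$ is at most $C \sup |v|$, where $\alpha> 0$ and $C$ depend only on $\Lambda$ and $r$.
\end{theorem}

No continuity of the coefficients is assumed in Theorem~\ref{thm:holder}.

\subsection{Schwarz symmetrization}

We need the reflection principle only in the following form.

\begin{lemma} \label{lem:schwarz}
An embedded $\Cc^1$ surface in $\Nil$ which is smooth and minimal away from a locally finite family of straight lines contained in it is smooth and minimal everywhere.
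\end{lemma}

\begin{proof}
Write the surface locally as the Euclidean graph of a function $v$ over a tangent plane. Its area is $\int F(y, v, \nabla v)\, dy$, where $F(y, v, p)$ is smooth and $F_{pp}> 0$. The equation $\operatorname{div} F_p= F_v$ holds off finitely many lines. As $F_p$ and $F_v$ are continuous along $v$, the boundary terms cancel when we integrate by parts, so $v$ is a weak solution. Weak solutions of class $\Cc^1$ of such an equation are smooth~\cite[Chapter~1]{Mo}.
\end{proof}

\subsection{Notation}

Fix $n \geq 2$ and $a> 0$, and put $\theta_n= \pi/ n$. Let $\gamma_{k, t}$ be the horizontal line through $(0, 0, t)$ with direction $(\cos k\theta_n, \sin k\theta_n, 0)$. The linear functions
\[
d_0= x_2= \rho \sin\theta \quad \text{and} \quad d_1= x_1 \sin\theta_n- x_2 \cos\theta_n= \rho \sin(\theta_n- \theta)
\]
are the signed distances to the sides of the sector $W= \{d_0 \geq 0,\ d_1 \geq 0\} \subset \R^2$. Let $T= W \times [0, a]$, and let $\Gamma= \partial W \times \{0, a\}$ be the union of its four horizontal edges.

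\section{The barrier} \label{sec:barrier}

\subsection{A quadratic subsolution}

Let $f(x)= \frac{1}{2} Mx \cdot x$ with $M$ symmetric. Then $V= \frac{1}{2} x+ JMx$ in~\eqref{eq:mse}. Since $Mx \cdot JMx= 0$ and $MJM= (\det M) J$, we get
\begin{equation} \label{eq:quad}
Qf= \tr M+ \Big( \frac{1}{2}+ 2\det M \Big) f.
\end{equation}
Our barrier is
\[
q= \frac{d_0 d_1}{4}.
\]
For this form $\tr M= -\frac{1}{2} \cos\theta_n$ and $\det M= -\frac{1}{16} \sin^2\theta_n$. Wherever $q> 2$ we thus have $Qq \geq -\frac{1}{2}+ \frac{3}{8} q> 0$.

\begin{lemma} \label{lem:barrier}
On a minimal surface, $q- x_3$ has no local maximum at an interior point where $q> 2$.
\end{lemma}

\begin{proof}
At a local maximum the surface is tangent to a vertical translate of the graph of $q$, so it is locally a graph $x_3= f$. At that point $\nabla f= \nabla q$ and $D^2f \geq D^2q$. Hence $0= Qf \geq Qq$, which fails if $q> 2$.
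\end{proof}

\subsection{Disjoint minimal graphs}

The next result is not used in the construction of the towers.

\begin{theorem} \label{thm:graphs}
There is a continuous function $f \geq q- 2$ on $W$ which vanishes on $\partial W$ and is a positive solution of~\eqref{eq:mse} in the interior. Its rotations about the axis give $2n$ such graphs over disjoint open sectors.
\end{theorem}

\begin{proof}
The Dirichlet problem for~\eqref{eq:mse} is solvable on bounded convex domains for continuous data, and locally bounded sequences of solutions subconverge to solutions~\cite[Section~4]{NeSaTo}. Let $f_R$ be the solution on the parallelogram $\{0< d_0, d_1< R\}$ with boundary values $q$. Then $f_R \geq 0$, and so $q- f_R \leq 2$ by Lemma~\ref{lem:barrier}. The forms $\frac{1}{4} \rho^2 \sin 2\theta$ and $\frac{1}{4} \rho^2 \sin 2(\theta_n- \theta)$ are solutions by~\eqref{eq:quad}. They are at least $q$ on $W$, so they bound $f_R$ from above, and their minimum vanishes on $\partial W$. Let $f$ be a subsequential limit as $R \to \infty$. It is nonzero because $f \geq q- 2$, hence positive inside $W$ by the strong maximum principle.
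\end{proof}

\section{Construction of the Saddle towers} \label{sec:saddle}

\subsection{Projective coordinates}

On the half-space $\{1+ d_0+ d_1> 0\}$, which contains $T$, set
\[
(\xi, \eta, \zeta)= \frac{(d_1- d_0,\ 2x_3/ a- 1,\ 1)}{1+ d_0+ d_1}.
\]
This projective map is a diffeomorphism onto $\{\zeta> 0\}$, with inverse given by
\begin{equation} \label{eq:inverse}
d_0= \frac{1- \xi- \zeta}{2\zeta}, \qquad d_1= \frac{1+ \xi- \zeta}{2\zeta}, \qquad x_3= \frac{a}{2} \Big( 1+ \frac{\eta}{\zeta} \Big).
\end{equation}
We use it to regard graphs $\zeta= u(\xi, \eta)> 0$ as surfaces in $\Nil$. Consider the square and its closure with two vertices removed:
\[
\Omega= \{|\xi|+ |\eta|< 1\}, \qquad \Omega^*= \ov{\Omega} \setminus \{(\pm 1, 0)\}.
\]
By~\eqref{eq:inverse}, $T$ is the part of the tetrahedron $\{|\eta| \leq \zeta \leq 1- |\xi|\}$ where $\zeta> 0$, and $\Gamma$ is the graph of $|\eta|$ over $\partial\Omega \cap \Omega^*$. The vertices $(0, \pm 1)$ correspond to the two corners of $\Gamma$. The vertices $(\pm 1, 0)$ correspond to its two directions at infinity.

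In any Riemannian metric, the mean curvature of a graph $\zeta= u(\xi, \eta)$ has the form
\[
\sum A_{ij}(\xi, \eta, u, \nabla u)\, u_{ij}+ B(\xi, \eta, u, \nabla u),
\]
with $A$ smooth and positive definite. In our case $A$ and $B$ are defined on $\R^2 \times (0, \infty) \times \R^2$. Projective maps send planes to planes, so the graph of every affine function is minimal, and $B \equiv 0$. The minimal surface equation is therefore
\begin{equation} \label{eq:proj}
\sum A_{ij}(\xi, \eta, u, \nabla u)\, u_{ij}= 0.
\end{equation}
We never need a formula for $A$. We only need to keep $u$ away from $0$, where $A$ is undefined, and this is the role of the barrier.

\subsection{The fundamental piece}

\begin{proposition} \label{prop:piece}
There is a function $u \in \Cc^0(\ov{\Omega}) \cap \Cc^1(\Omega^*) \cap \Cc^{\infty}(\Omega)$ solving~\eqref{eq:proj} in $\Omega$, with
\[
u= |\eta| \ \text{ on } \partial\Omega, \qquad |\eta|< u< 1- |\xi| \ \text{ in } \Omega,
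\]
whose graph $\Sigma$ over $\Omega^*$ satisfies $d_0 d_1 \leq 4a+ 8$.
\end{proposition}

\begin{proof}
\emph{Step 1: approximate solutions.} For $0< \epsilon< 1$ let $\Omega_{\epsilon}= \{|\xi|+ |\eta|< 1- \epsilon\}$. Choose a smooth function $0 \leq \chi \leq 1$ with compact support in $\Omega \times (0, \infty) \times \R^2$, equal to $1$ on $\ov{\Omega}_{\epsilon} \times [\epsilon, 2] \times \{|p| \leq 1\}$. Put $A^{\epsilon}= \chi A+ (1- \chi) I$.

Apply Theorem~\ref{thm:bsc} to $A^{\epsilon}$ with $\phi= |\eta|+ \epsilon$. The affine functions $\epsilon \pm \eta$ from below and $\epsilon+ 1 \pm \xi$ from above show that $K= 1$ is admissible. We obtain a solution $u_{\epsilon}$, and comparison with the same four functions gives
\begin{equation} \label{eq:bounds}
|\nabla u_{\epsilon}| \leq 1, \qquad |\eta| \leq u_{\epsilon}- \epsilon \leq 1- |\xi|.
\end{equation}
So the graph $\Sigma_{\epsilon}$ of $u_{\epsilon}$ over $\ov{\Omega}$ is compact, lies in $\{0 \leq x_3 \leq a\}$, and is minimal over $\Omega_{\epsilon}$. Moreover $u_{\epsilon}$ is harmonic near $\partial\Omega$.

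\smallskip

\emph{Step 2: a lower bound.} By~\eqref{eq:inverse}, on $\Sigma_{\epsilon}$ we have
\begin{equation} \label{eq:min}
\min(d_0, d_1)= \frac{1- |\xi|- u_{\epsilon}}{2u_{\epsilon}}.
\end{equation}
Outside $\Omega_{\epsilon}$ we have $u_{\epsilon} \geq |\eta|+ \epsilon \geq 1- |\xi|$, so $\min(d_0, d_1) \leq 0$. Since $d_0+ d_1> -1$, this forces $d_0 d_1 \leq 1/ 4$ there. Together with Lemma~\ref{lem:barrier}, this shows that $q \leq 2$ at a point where $q- x_3$ attains its maximum on $\Sigma_{\epsilon}$. As $0 \leq x_3 \leq a$, we get $q \leq a+ 2$ on all of $\Sigma_{\epsilon}$, that is,
\begin{equation} \label{eq:hyperbola}
d_0 d_1 \leq 4a+ 8.
\end{equation}
In particular $\min(d_0, d_1) \leq \sqrt{4a+ 8}$, and~\eqref{eq:min} gives
\begin{equation} \label{eq:lower}
u_{\epsilon} \geq \frac{1- |\xi|}{1+ 2\sqrt{4a+ 8}}.
\end{equation}

\smallskip

\emph{Step 3: the limit.} Let $m \in \Omega^*$ and let $U$ be a small disk centered at $m$, independent of $\epsilon$. By~\eqref{eq:bounds} and~\eqref{eq:lower}, on $U \cap \Omega$ the point $(\xi, \eta, u_{\epsilon}, \nabla u_{\epsilon})$ stays in a fixed compact subset of the domain of $A$. So $u_{\epsilon}$ solves there a linear equation $\sum b_{ij} v_{ij}= 0$ whose eigenvalue ratio is bounded independently of $\epsilon$. If $m \in \Omega$, Theorem~\ref{thm:holder} gives a uniform $\Cc^{1, \alpha}$ bound near $m$.

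Suppose $m \in \partial\Omega$, say with $\eta(m)> 0$; the other case is symmetric. The function $v= u_{\epsilon}- \epsilon- \eta$ solves the same linear equation, vanishes on $U \cap \partial\Omega$, and is harmonic near $\partial\Omega$. Extend it to $U$ by odd reflection across the side containing $m$, or across the two perpendicular sides if $m= (0, 1)$. By the reflection principle for harmonic functions, the extension is $\Cc^2$. It solves a linear equation with the same bound on the eigenvalue ratio, so Theorem~\ref{thm:holder} applies again.

Hence, along a sequence $\epsilon \to 0$, the $u_{\epsilon}$ converge uniformly on $\ov{\Omega}$, and in $\Cc^1$ on compact subsets of $\Omega^*$, to a function $u$. By Schauder estimates $u$ is a smooth solution of~\eqref{eq:proj} in $\Omega$. The bounds~\eqref{eq:bounds} and~\eqref{eq:hyperbola} pass to the limit. Finally, $u \pm \eta$ and $1 \pm \xi- u$ are nonnegative solutions of a linear elliptic equation, and none vanishes identically on $\partial\Omega$. By the strong maximum principle they are positive in $\Omega$.
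\end{proof}

Thus $\Sigma$ is an embedded minimal disk, $\Cc^1$ up to its boundary $\Gamma$, corners included, and $\Sigma \setminus \Gamma$ lies in the interior of $T$. It is closed in $\Nil$, because $u \to 0$, hence $d_0+ d_1 \to \infty$, at the two removed vertices.

\subsection{The complete surface}

The half-turns about the lines containing the four rays of $\Gamma$ generate the group $G$ of isometries
\[
(\rho, \theta, x_3) \mapsto (\rho,\ 2k\theta_n \pm \theta,\ 2la \pm x_3), \qquad k, l \in \Z,
\]
where the two signs agree. We set $\Ss(a, n)= \bigcup_{g \in G} g(\Sigma)$.

\begin{theorem} \label{thm:saddle}
For all $n \geq 2$ and $a> 0$, the set $\Ss= \Ss(a, n)$ is a connected, properly embedded minimal surface in $\Nil$ with the following properties.
\begin{enumerate}
\item It contains the geodesics $\gamma_{k, 0}$ and $\gamma_{k, a}$ for $0 \leq k \leq n- 1$. It is invariant under the rotation of angle $2\theta_n$ about the axis and under the vertical translation by $2a$.
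\item Its quotient by this translation is a sphere with $2n$ punctures.
\item Apart from a piece at bounded distance from the axis, it consists of $2n$ normal graphs over the far parts of the vertical half-planes $\{\theta= j\theta_n\}$, $0 \leq j \leq 2n- 1$. As $\rho \to \infty$, the graphing functions are $O(1/ \rho)$ and all their derivatives tend to zero.
\end{enumerate}
\end{theorem}

\begin{proof}
The cells
\[
T_{j, l}= \{j\theta_n \leq \theta \leq (j+ 1) \theta_n,\ la \leq x_3 \leq (l+ 1) a\}, \qquad j \in \Z/ 2n\Z,\ l \in \Z,
\]
form a locally finite tiling of $\Nil$, with $T_{0, 0}= T$. The group $G$ acts simply transitively on the \emph{even} cells, those with $j+ l$ even. So each even cell contains one copy of $\Sigma$, which meets the boundary of the cell exactly in its four horizontal edges. It follows that $\Ss$ is closed and connected, that it contains all the lines $\gamma_{k, la}$, and that distinct copies meet only along these lines. Point~1 is now clear.

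A point of $\gamma_{k, la}$ off the axis lies in exactly two even cells. They are exchanged by the half-turn about that line, so the two copies of $\Sigma$ have opposite tangent half-planes and form an embedded $\Cc^1$ surface. The point $(0, 0, la)$ lies in $2n$ even cells, one over each sector. Each of the corresponding copies is tangent there to the plane $\{x_3= la\}$, so it is locally a $\Cc^1$ vertical graph over its sector. By the previous case these graphs form a single $\Cc^1$ graph. By Lemma~\ref{lem:schwarz}, $\Ss$ is a smooth, properly embedded minimal surface.

The quotient of $\Ss$ consists of $2n$ copies of $\Omega^*$, one over each sector. The two copies adjacent to a direction $\theta= j\theta_n$ are glued along both rays in that direction. Adding one point at infinity in each of these $2n$ directions therefore gives a closed connected surface. It has $2n$ square faces, $4n$ edges and $2n+ 2$ vertices, two of them on the axis. Its Euler characteristic is $2$, which proves Point~2.

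In $W$ we have $\max(d_0, d_1) \geq \rho \sin(\theta_n/ 2)$. By Proposition~\ref{prop:piece} and symmetry, every point of $\Ss$ off the axis is thus within distance
\begin{equation} \label{eq:decay}
\frac{4a+ 8}{\rho \sin(\theta_n/ 2)}
\end{equation}
of one of the half-planes $\{\theta= j\theta_n\}$. Far from the axis, $\Ss$ therefore splits into $2n$ parts, each containing the rays in one of these directions and asymptotic to the corresponding half-plane. Appendix~\ref{sec:ends} shows that each part is a single graph and that the convergence is smooth.
\end{proof}

\appendix

\section{Smooth convergence of the ends} \label{sec:ends}

By rotation, it suffices to treat the directions $\theta= 0$ and $\theta= \theta_n$. The isometry $(\rho, \theta, x_3) \mapsto (\rho, \theta_n- \theta, a- x_3)$ exchanges them. It acts as $(\xi, \eta, \zeta) \mapsto (-\xi, -\eta, \zeta)$, so it maps $\Sigma$ to another graph as in Proposition~\ref{prop:piece}. We may thus consider only
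\[
\Ee= \Ss \cap \{x_1> R,\ |x_2|< 1\},
\]
with $R$ large. On $\Ee$ we have $x_2= O(1/ x_1)$ by~\eqref{eq:decay}.

\medskip

\noindent \emph{The normal avoids an upward cap.} By~\eqref{eq:inverse}, the lines on which $\xi$ and $\eta$ are constant issue from the point $P$ where $d_0= d_1= -1/ 2$ and $x_3= a/ 2$. So the vector $x- P$ is transverse to $\Sigma$ at each $x \in \Sigma$. Being properly embedded, $\Ss$ has a unit normal $N$, which we choose with $\langle N, x- P \rangle> 0$ on $\Sigma$. Put $\nu= \langle N, E_3 \rangle$. We have $P_2= -1/ 2$ and
\[
x- P= (x_1- P_1) E_1+ (x_2- P_2) E_2+ \Big( x_3- P_3+ \frac{x_1 P_2- x_2 P_1}{2} \Big) E_3.
\]
Hence $(x- P)/ x_1= E_1- \frac{1}{4} E_3+ o(1)$ on $\Sigma \cap \Ee$ as $x_1 \to \infty$. This gives $\nu/ 4 \leq \sqrt{1- \nu^2}+ o(1)$, and so
\begin{equation} \label{eq:cap}
\limsup_{x_1 \to \infty} \nu \leq \frac{4}{\sqrt{17}}< 1.
\end{equation}
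The half-turns about $\gamma_{0, 0}$ and $\gamma_{0, a}$ reverse both $N$ and $E_3$, so they preserve $\nu$. They also preserve $x_1$. Therefore~\eqref{eq:cap} holds on all of $\Ee$.

\medskip

\noindent \emph{The second fundamental form $\II$ is bounded.} We use the usual blow-up argument, as in~\cite{RoSoTo}. Suppose that $|\II|(p_k) \to \infty$ with $p_k \in \Ee$. By periodicity, $x_1(p_k) \to \infty$. For large $k$ the closed intrinsic unit ball of $\Ss$ about $p_k$ lies in $\Ee$, since $x_2 \to 0$ on $\Ee$. Let $m_k$ maximize $(1- \dist(\cdot, p_k))\, |\II|$ on this ball. Move $m_k$ to the origin by a left translation, which preserves $\nu$, and rescale the coordinates and all lengths by the factor $|\II|(m_k)$.

The rescaled metrics converge to the Euclidean one. The rescaled surfaces have $|\II|= 1$ at the origin, and $|\II| \leq 2$ on intrinsic balls whose radii tend to infinity. A subsequence converges to a complete nonflat minimal surface in $\R^3$, whose normal omits a neighborhood of the north pole by~\eqref{eq:cap}. This contradicts Osserman's theorem that the normals of such a surface are dense in the sphere~\cite[Theorem~8.1]{Os}.

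\medskip

\noindent \emph{The end is a single graph.} Put $w= x_3- x_1 x_2/ 2$. In the coordinates $(x_1, x_2, w)$ the metric is $dx_1^2+ dx_2^2+ (dw+ x_2\, dx_1)^2$. The $x_2$-lines are thus the geodesics normal to the plane $\{x_2= 0\}$, and translations in $(x_1, w)$ are isometries. Take points of $\Ee$ with $x_1 \to \infty$ and translate them to $x_1= w= 0$. By the bound on $\II$ and elliptic estimates, the intrinsic disks of a fixed small radius about them subconverge smoothly. Since $x_2 \to 0$, the limit is a disk in $\{x_2= 0\}$.

For $R$ large, the projection $(x_1, w): \Ee \to (R, \infty) \times \R$ is therefore a local diffeomorphism. It is proper, because $\Ss$ is closed and $|x_2| \leq 1/ 2$ on $\Ee$. So it is a covering, and each component of $\Ee$ is a graph $x_2= h(x_1, w)$ over the whole half-plane. On such a graph $x_3= w+ x_1 h/ 2$ takes both signs, so every component meets $\{x_3= 0\}$. But $\Ee \cap \{x_3= 0\}$ is a single half-line of $\gamma_{0, 0}$, so there is only one component. Finally $h= O(1/ x_1)$, and the smooth convergence above shows that all derivatives of $h$ tend to zero as $x_1 \to \infty$. This completes the proof of Point~3 of Theorem~\ref{thm:saddle}.

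\end{document}
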